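\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Cl#1{\ensuremath{\mathcal{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cont}{\mathsf c}
\DeclareMathOperator{\val}{val}

\newtheorem{MyThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title{Undecidable joins of pseudovarieties of\\ completely regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The subject of this paper is the lattice of pseudovarieties of finite
  completely regular semigroups. We ask whether it can be described
  effectively, at least modulo groups, and we answer in the negative.
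  There are two finitely based pseudovarieties of completely regular
  semigroups with abelian subgroups whose join has undecidable
  membership problem. There are also two finitely based pseudovarieties
  of solvable groups whose join is undecidable. On the other hand, the
  join of two decidable pseudovarieties of ordered completely regular
  semigroups is decidable if one of them has finite exponent. As an
  application, we determine the finitely based pseudovarieties of
  groups over which joins and inclusions of finitely based completely
  regular pseudovarieties are decidable.
\end{abstract}

\section{Introduction}
\label{s:intro}

A completely regular semigroup is a union of groups, and a long standing
aim of the theory has been to classify the varieties of such semigroups
in terms of varieties of groups. This has been achieved in important
cases. Rasin~\cite{Rasin} determined the varieties of completely simple
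semigroups with abelian subgroups. The work of Pol\'ak~\cite{Polak}
expresses the lattice of varieties of orthogroups, that is, of
completely regular semigroups whose idempotents form a subsemigroup, in
terms of the lattice of varieties of groups. In general, Pol\'ak's
theorem leads instead to a lattice of so-called kernel classes, for
which no explicit description is available; see~\cite{Reilly} for an
account. Pastijn~\cite{Pastijn} carried this theory over to the lattice
$\Cl L(\pv{CR})$ of pseudovarieties of finite completely regular
semigroups.

Almeida and Kl\'ima~\cite{AK} considered the larger lattice
$\Cl L_o(\pv{CR})$ of pseudovarieties of ordered completely regular
semigroups. They found all its members that lie outside
$\Cl L(\pv{CR})$ and deduced that it is modular. As they point out, two
unknown pieces remain in their description, namely $\Cl L(\pv{CR})$ and
the lattice $\Cl L(\pv G)$ of pseudovarieties of groups. For
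orthogroups only the second piece is needed. One is thus led to ask
whether groups are the only obstacle in general, and how serious that
obstacle is.

Because of its applications to regular languages, finite semigroup
theory judges a description by whether it solves membership problems.
Intersections of decidable pseudovarieties are decidable, so the
lattice operation that matters here is the join. Albert, Baldinger and
Rhodes~\cite{ABR} constructed a finitely based pseudovariety whose join
with the pseudovariety of commutative semigroups is undecidable.
Auinger and Steinberg~\cite{AS} gave further examples, among them the
join of the aperiodic semigroups with a decidable pseudovariety of
groups; see also the survey~\cite{Survey}. Both of these joins go far
beyond completely regular semigroups. Our main result shows that the
phenomenon occurs inside the modular lattice $\Cl L(\pv{CR})$, even
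when the groups present no difficulty at all. Throughout,
\emph{finitely based} means defined by finitely many identities in
multiplication and inversion. Such a pseudovariety is obviously
decidable.

\begin{MyThm}
  \label{t:main-ab}
  There are two finitely based pseudovarieties of completely regular
  semigroups with abelian subgroups whose join is undecidable.
\end{MyThm}

Both pseudovarieties contain every finite orthogroup and every finite
completely simple semigroup whose subgroups are abelian. Hence, no
knowledge of $\Cl L(\pv G)$ can yield a description of
$\Cl L(\pv{CR})$ in which joins can be computed. The second unknown
piece is intractable in the same sense.

\begin{MyThm}
  \label{t:main-groups}
  There are two finitely based pseudovarieties of solvable groups of
  derived length at most~$6$ whose join is undecidable.
\end{MyThm}

The closest earlier result for groups known to us is Kleiman's finitely
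based solvable variety with undecidable equational
theory~\cite{Kleiman82}. That is a statement about the laws of a
variety; membership of finite groups in a finitely based variety is
always decidable. For Theorem~\ref{t:main-groups}, a computation of
unknown length has to be detected by a finite group which is written
down in advance.

The modularity theorem of~\cite{AK} gives a result in the opposite
direction.

\begin{MyThm}
  \label{t:main-positive}
  The join of two decidable pseudovarieties of ordered completely
  regular semigroups is decidable provided one of them satisfies an
  identity $x^{n+1}=x$ with $n\ge1$.
\end{MyThm}

Let $\pv{CR(H)}$ consist of the finite completely regular semigroups
whose subgroups belong to~\pv H. We obtain the following dichotomy.

\begin{MyThm}
  \label{t:main-dichotomy}
  Let \pv H be a finitely based pseudovariety of groups. The join of any
  two finitely based subpseudovarieties of\/ $\pv{CR(H)}$ is decidable
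  if and only if\/ \pv H has finite exponent.
\end{MyThm}

Several tools are borrowed. The use of counter machines and inseparable
sets for problems on finite semigroups goes back to
Gurevich~\cite{Gurevich}. The Rees matrix extension in
Section~\ref{s:abelian} is a form of the synthesis construction of
Rhodes and Allen~\cite{RA}, which is also used in~\cite{AK16}. The idea
of a group word whose values can be prescribed independently underlies
Kleiman's work~\cite{Kleiman82,Kleiman84}, and the cancellation of mixed
terms in characteristic~$2$ in Lemma~\ref{l:extension} is in the spirit
of that work and of~\cite{Bryant}.

The paper is organized as follows. After the preliminaries of
Section~\ref{s:preliminaries}, Section~\ref{s:codings} gives a general
criterion for the existence of an undecidable join. It is applied in
Sections~\ref{s:abelian} and~\ref{s:groups} to obtain
Theorems~\ref{t:main-ab} and~\ref{t:main-groups}, respectively.
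Section~\ref{s:applications} contains the proofs of
Theorems~\ref{t:main-positive} and~\ref{t:main-dichotomy} and some other
consequences.

\section{Preliminaries and notation}
\label{s:preliminaries}

We refer to~\cite{Almeida,RS} for pseudovarieties and to~\cite{PR} for
completely regular semigroups. A pseudovariety is \emph{decidable} if
some algorithm tests whether a finite semigroup, given by its table,
belongs to it. The join $\pv U\vee\pv V$ consists of the divisors, that
is, the homomorphic images of subsemigroups, of the products $S\times T$
with $S\in\pv U$ and $T\in\pv V$. The same holds for ordered semigroups,
with isotone homomorphisms. We write $\Cl L(\pv W)$ and $\Cl L_o(\pv W)$
for the lattices of pseudovarieties of semigroups and of ordered
semigroups contained in~\pv W, and \pv{Ab} for the pseudovariety of
finite abelian groups.

For an element $s$ of a completely regular semigroup and $k\in\Z$, the
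power $s^k$ is computed in the maximal subgroup containing~$s$. In
particular, $s^0$ is the identity of that group. In the finite case,
$s^0=s^\omega$ and $s^{-1}=s^{\omega-1}$. \emph{Terms} are built from
variables by multiplication and inversion, and an \emph{identity} is a
formal equality of terms. A subpseudovariety of \pv{CR} is
\emph{finitely based} if it is defined within \pv{CR} by finitely many
identities. Once an evaluation of the variables is fixed, we use the
same symbol for a term and for its value.

The maximal subgroup containing an idempotent $e$ is denoted by~$H_e$.
Every completely regular semigroup is a semilattice of completely
simple semigroups. Consequently, if $e=u^0$ for a term $u$ and all
variables of the term $v$ occur in~$u$, then $eve\in H_e$ under every
evaluation. It follows that $\pv{CR(H)}$ is finitely based whenever
\pv H is: replace each law $w(x_1,\dots,x_n)=1$ of a basis of~\pv H by
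$w(ex_1e,\dots,ex_ne)=e$, where $e=(x_1\cdots x_n)^0$.

A \emph{two-counter machine} has finitely many states and two counters
with values in $\N=\{0,1,\dots\}$. Each non-halting state carries one
instruction, which concerns one counter and has one of two forms:
``add one and go to $s'$'', or ``if the counter is zero go to $s'$,
otherwise subtract one and go to $s''$''. Two disjoint subsets of $\N$
are \emph{recursively inseparable} if no recursive set contains the
first and is disjoint from the second. There are recursively
enumerable sets with this property, and two-counter machines simulate
Turing machines on suitably coded inputs~\cite[Chapter~14]{Minsky}.
This gives the following standard fact.

\begin{Prop}
  \label{p:minsky}
  There is a two-counter machine with states $0,\dots,r$, of which $1$
  and $2$ are the halting ones, with the following property. Let $N_1$
  and $N_2$ be the sets of all $n$ such that the machine, started in
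  state $0$ with counters $(n,0)$, halts in state $1$ and in state~$2$,
  respectively. Then $N_1$ and $N_2$ are recursively inseparable.
\end{Prop}

\section{Codings of periodic functions}
\label{s:codings}

In this section, we turn the machine of Proposition~\ref{p:minsky} into
a finite system of equations for a periodic function, and we isolate
what is needed to express such a system by identities.

By an \emph{affine map} we mean an affine map $\alpha:\Z^5\to\Z^5$ with
integer coefficients; its components are $\alpha_1,\dots,\alpha_5$. A
\emph{modulus} is a power $m$ of $2$ with $m\ge16$. A function
on~$\Z^5$ \emph{has period~$m$} if it factors through $\Z_m^5$, where
$\Z_m=\Z/m\Z$.

\begin{Lemma}
  \label{l:machine}
  There are a finite set $\Cl R$ of pairs of affine maps, affine maps
  $\iota$ and $\rho$, and computable sequences of points
  $p_n\in\iota(\Z^5)$, moduli $m_n$, and functions
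  $\tau_n:\Z^5\to\F_2$ of period~$m_n$ with $\tau_n(p_n)=1$, such that
  the following hold.
  \begin{enumerate}[(i)]
  \item If $n\in N_1$, then there is a function $\varphi:\Z^5\to\F_2$,
    having some modulus as a period, such that
    $\varphi\circ\alpha=\varphi\circ\beta$ for all
    $(\alpha,\beta)\in\Cl R$, $\varphi\circ\rho=0$, and
    $\varphi\circ\iota=\tau_n\circ\iota$.
  \item If $n\in N_2$, then there is a finite sequence of points, which
    starts at $p_n$ and ends in $\rho(\Z^5)$, in which each pair of
    consecutive points is $(\alpha(t),\beta(t))$ for some
    $(\alpha,\beta)\in\Cl R$ and $t\in\Z^5$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Call the elements $c=(s,c_2,c_3,c_4,c_5)$ of $\N^5$
  \emph{configurations}. If $s$ is a non-halting state, then $c$ has a
  \emph{successor}~$c^+$, obtained by performing one step of the machine
  in state $s$ with counters $(c_2,c_3)$, keeping $c_4$, and adding one
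  to~$c_5$. The other configurations have no successor. Thus, the fourth
  coordinate can retain the input, and the fifth is a clock. Put
  $c(n)=(0,n,0,n,0)$.

  Suppose that the instruction at $s$ concerns the first counter. If it
  is an addition, we put in $\Cl R$ the pair of maps that send
  $t=(t_1,\dots,t_5)$ to
  \[
    (2^s,t_2,t_3,t_4,t_5)\quad\text{and}\quad
    (2^{s'},2t_2,t_3,t_4,2t_5).
  \]
  Otherwise, we put in $\Cl R$ the two pairs given by
  \begin{align*}
    (2^s,1,t_3,t_4,t_5)\quad&\text{and}\quad(2^{s'},1,t_3,t_4,2t_5),\\
    (2^s,2t_2,t_3,t_4,t_5)\quad&\text{and}\quad(2^{s''},t_2,t_3,t_4,2t_5).
  \end{align*}
  Instructions on the second counter are treated in the same way, using
  the third coordinate. Let $\iota(t)=(1,t_1,1,t_1,1)$ and
  $\rho(t)=(4,t_2,t_3,t_4,t_5)$.

  For a point $p$ without zero coordinates, let $\nu(p)\in\N^5$ be the
  vector of the $2$-adic valuations of its coordinates. For $c\in\N^5$,
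  let $2^c$ be defined coordinatewise. The following properties are
  immediate from the definition of~$\Cl R$.
  \begin{enumerate}[(a)]
  \item If $(\alpha,\beta)\in\Cl R$ and $t\in\Z^5$, then either both
    $\alpha(t)$ and $\beta(t)$ have a zero coordinate, or neither has
    and $\nu(\beta(t))=\nu(\alpha(t))^+$.
  \item If $c^+$ is defined, then $(2^c,2^{c^+})=(\alpha(t),\beta(t))$
    for some $(\alpha,\beta)\in\Cl R$ and $t\in\Z^5$.
  \end{enumerate}
  For a finite set $C\subseteq\N^5$, let $\varphi_C$ be the
  characteristic function of $\nu^{-1}(C)$. It has period $2^k$ as soon
  as $k$ exceeds all coordinates of members of~$C$. Put $p_n=2^{c(n)}$,
  $\tau_n=\varphi_{\{c(n)\}}$, and $m_n=2^{n+4}$. Then (ii) follows
  from~(b).

  Let $n\in N_1$ and let $\bar c$ be the last configuration in the run
  from~$c(n)$. Let $C$ be the set of all configurations from which
  $\bar c$ is reached in zero or more steps. The number of steps is at
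  most the fifth coordinate of~$\bar c$, and each configuration has
  finitely many predecessors. Hence $C$ is finite. Take
  $\varphi=\varphi_C$. Whenever $c^+$ is defined, we have $c\in C$ if
  and only if $c^+\in C$, so that (a) gives
  $\varphi\circ\alpha=\varphi\circ\beta$ for $(\alpha,\beta)\in\Cl R$.
  No configuration with first coordinate~$2$ belongs to~$C$, whence
  $\varphi\circ\rho=0$. Finally, $\nu(\iota(t))$, when defined, is of
  the form $c(k)$. The fourth coordinate shows that $c(k)\in C$ only
  for $k=n$. Thus, $\varphi\circ\iota=\tau_n\circ\iota$.
\end{proof}

Note that the period of $\varphi$ depends on the length of the
computation, while that of $\tau_n$ does not.

Fix variables $g,y_1,\dots,y_5$. If $\alpha$ is an affine map and
$\alpha_k(t)=n_0+n_1t_1+\dots+n_5t_5$, we put
\[
  y^{\alpha_k}=g^{n_0}y_1^{n_1}\cdots y_5^{n_5}.
\]
The substitution $y_l\mapsto g^{t_l}$ ($1\le l\le5$) turns this term
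into one equal to $g^{\alpha_k(t)}$ in every completely regular
semigroup.

Let $\pv W\subseteq\pv{CR}$ be a pseudovariety. A \emph{coding
in~\pv W} consists of terms $w_\alpha$ and $w[p]$, indexed by the affine
maps and by the points of~$\Z^5$, and of semigroups
$S(m,\varphi)\in\pv W$, computable from a modulus $m$ and a function
$\varphi:\Z^5\to\F_2$ of period~$m$, subject to the following
conditions. The terms may involve variables other than
$g,y_1,\dots,y_5$.
\begin{enumerate}[(C1)]
\item For $t\in\Z^5$, the substitution $y_l\mapsto g^{t_l}$
  ($1\le l\le 5$) turns $w_\alpha$ into a term equal to $w[\alpha(t)]$
  in every completely regular semigroup.
\item If $\varphi\circ\alpha=\varphi\circ\beta$, then $S(m,\varphi)$
  satisfies $w_\alpha=w_\beta$. If $\varphi\circ\alpha=0$, then it
  satisfies $w_\alpha=w_\alpha^0$.
\item If $\varphi(p)=1$, then $S(m,\varphi)$ does not satisfy
  $w[p]=w[p]^0$.
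\item Let $m\le m'$ be moduli, and let $\tau$ and $\varphi$ have periods
  $m$ and~$m'$, respectively. If $\varphi\circ\alpha=\tau\circ\alpha$,
  then $S(m,\tau)$ divides $S(m',\varphi)\times S'$ for some
  $S'\in\pv W$ satisfying $w_\alpha=w_\alpha^0$.
\end{enumerate}
Given a coding, consider the finite sets of identities
\[
  \Sigma_{\pv U}=\{w_\alpha=w_\beta\mid(\alpha,\beta)\in\Cl R\}
  \cup\{w_\rho=w_\rho^0\},
  \qquad
  \Sigma_{\pv V}=\{w_\iota=w_\iota^0\},
\]
and the subpseudovarieties \pv U and \pv V of \pv W that they define.
Let $S_n=S(m_n,\tau_n)$ and let $\varepsilon_n$ be the identity
$w[p_n]=w[p_n]^0$.

\begin{Prop}
  \label{p:criterion}
  For every coding, the following hold.
  \begin{enumerate}[(i)]
  \item If $n\in N_1$, then $S_n\in\pv U\vee\pv V$ and \pv U does not
    satisfy~$\varepsilon_n$.
  \item If $n\in N_2$, then every completely regular semigroup that
    satisfies $\Sigma_{\pv U}$ or $\Sigma_{\pv V}$
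    satisfies~$\varepsilon_n$, whereas $S_n$ does not.
  \end{enumerate}
  In particular, $\pv U\vee\pv V$ is undecidable.
\end{Prop}

\begin{proof}
  (i) Take $\varphi$ from Lemma~\ref{l:machine}(i) and a modulus
  $m'\ge m_n$ which is a period of~$\varphi$. By~(C2), we have
  $S(m',\varphi)\in\pv U$. By~(C4) with $\alpha=\iota$, the semigroup
  $S_n$ divides the product of $S(m',\varphi)$ and a member of~\pv V.
  As $p_n\in\iota(\Z^5)$, we have $\varphi(p_n)=\tau_n(p_n)=1$. Hence,
  $S(m',\varphi)$ fails $\varepsilon_n$ by~(C3).

  (ii) By~(C1), $\varepsilon_n$ is a consequence of~$\Sigma_{\pv V}$.
  Again by~(C1), $\Sigma_{\pv U}$ implies that all the terms $w[p]$,
  with $p$ in the sequence of Lemma~\ref{l:machine}(ii), are equal and
  that the last one is idempotent. Thus, it also
  implies~$\varepsilon_n$. By~(C3), $S_n$ fails~$\varepsilon_n$.

  The set $\{n\mid S_n\in\pv U\vee\pv V\}$ therefore contains $N_1$ and
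  is disjoint from~$N_2$, so that it is not recursive. Since $S_n$ is
  computable from~$n$, the join is undecidable.
\end{proof}

\section{Semigroups with abelian subgroups}
\label{s:abelian}

We now construct a coding in $\pv{CR(Ab)}$. The difficulty lies
in~(C2), which concerns all evaluations of the variables and not only
the intended ones. Our semigroups have three layers. The top layer
stores a point of~$\Z_m^5$. The middle layer applies $\varphi$ to that
point and also performs nine tests on the evaluation. The bottom layer
retains the value of $\varphi$ only if all tests succeed.

The two lower layers are obtained as follows. Let $T$ be a monoid in
$\pv{CR(Ab)}$, let $(A,+)$ be a finite abelian group, and let
$f:T\to A$ be any mapping. On the disjoint union $T[f]$ of $T$ and
$K=T\times A\times T$, extend the multiplication of~$T$ by
\[
  s(i,a,j)=(si,a,j),\quad (i,a,j)s=(i,a,js),\quad
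  (i,a,j)(i',a',j')=(i,a+f(ji')+a',j').
\]
This is a monoid in which the ideal $K$ is a Rees matrix semigroup
over~$A$. Hence, $T[f]\in\pv{CR(Ab)}$. The mapping
\[
  \log:K\to A,\qquad \log(i,a,j)=a+f(ji),
\]
restricts to an isomorphism on each maximal subgroup
$\{i\}\times A\times\{j\}$. Given a second mapping $\bar f:\bar
T\to\bar A$, homomorphisms $\lambda:T\to\bar T$ and $\mu:A\to\bar A$
with $\bar f\circ\lambda=\mu\circ f$ induce coordinatewise a
homomorphism $T[f]\to\bar T[\bar f]$. It is onto if $\lambda$ and $\mu$
are onto.

\begin{Lemma}
  \label{l:rees}
  The following hold in $T[f]$.
  \begin{enumerate}[(i)]
  \item If $e=(i,a,j)$ is idempotent and $s\in T$, then
    $\log(ese)=f(jsi)-f(ji)$.
  \item For each maximal subgroup $H$ of~$K$, there are mappings
    $P,Q:T[f]\to A$ such that, for all $s\in H$ and $u,v\in T[f]$, the
    middle coordinate of $usv$ is $P(u)+\log s+Q(v)$.
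  \end{enumerate}
\end{Lemma}

\begin{proof}
  In~(i), we have $a=-f(ji)$ and $ese=(i,2a+f(jsi),j)$. For~(ii), let
  $H=\{i\}\times A\times\{j\}$. Multiplying $s\in H$ on the left by $u$
  preserves the last coordinate. It adds $0$ to the middle coordinate
  if $u\in T$, and adds $a'+f(j'i)$ if $u=(i',a',j')$. A dual statement
  holds for~$v$. The constant $-f(ji)$ is absorbed in~$P$.
\end{proof}

We next define the top layer. Fix a modulus $m$ and consider words $u$
over the alphabet $\{b,a_0,\dots,a_7\}$. Let $|u|\in\Z_m$ be the number
of occurrences of $b$ in~$u$, modulo~$m$, and let $\cont(u)$ be the set
of those letters $a_k$ that occur in~$u$. Define
$\ell(u),r_0(u),\dots,r_6(u)\in\Z_m\cup\{\bot\}$ as follows:
\begin{itemize}
\item $\ell(u)=|u'|$, where $u'$ is the prefix of $u$ preceding the last
  occurrence of~$a_7$;
\item $r_k(u)=\ell(u')$, where $u'$ is the prefix of $u$ preceding the
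  first occurrence of~$a_k$.
\end{itemize}
In both cases, the value is $\bot$ if the letter in question does not
occur. Call two words equivalent if they have the same values under
$|\cdot|$, $\cont$, $\ell$, $r_0,\dots,r_6$.

\begin{Lemma}
  \label{l:top}
  This equivalence is a congruence on the free monoid, and the quotient
  $T_m$ belongs to $\pv{CR(Ab)}$. Every $s\in T_m$ with $|s|=0$ is
  idempotent.
\end{Lemma}

\begin{proof}
  We have $\ell(uv)=|u|+\ell(v)$ if $a_7\in\cont(v)$, and
  $\ell(uv)=\ell(u)$ otherwise. If $a_k\in\cont(u)$ or
  $a_k\notin\cont(v)$, then $r_k(uv)=r_k(u)$. In the remaining case,
  $r_k(uv)$ is $|u|+r_k(v)$ if $r_k(v)\ne\bot$, and it is $\ell(u)$
  otherwise. Hence, we have a congruence of finite index. These
  formulas also show that $u^{n+1}$ is equivalent to $u$ whenever
  $n|u|=0$. Therefore, $T_m$ satisfies $x^{m+1}=x$ and the last
  assertion holds. It follows that the homomorphism $|\cdot|$ embeds
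  each subgroup of $T_m$ in~$\Z_m$.
\end{proof}

Fix distinct odd primes $q_0,\dots,q_8$ with product~$q$, and let
$C=\Z_{q_0}\times\dots\times\Z_{q_8}$. As $C$ is cyclic of odd order,
we may also fix a finite field $F$ of characteristic~$2$ and an
injective homomorphism $\chi:C\to F^\times$. Define
$h=(h_0,\dots,h_8):T_m\to C$, with all coordinates equal to $0$ or~$1$,
by
\[
  h_k(s)=1\iff a_k\in\cont(s)\quad(k\le7),\qquad
  h_8(s)=1\iff |s|\text{ is odd}.
\]
Let $Y$ be a finite vector space over $\F_2$ and let $\Phi:\Z^5\to Y$
have period~$m$. For $s\in T_m$, put
\[
  \hat\Phi(s)=\Phi\left(\frac{r_1(s)-r_0(s)}{r_6(s)-r_0(s)},\dots,
    \frac{r_5(s)-r_0(s)}{r_6(s)-r_0(s)}\right)
\]
if no $r_k(s)$ is $\bot$ and $r_6(s)-r_0(s)$ is odd, hence invertible
in~$\Z_m$. Put $\hat\Phi(s)=0$ otherwise. Let
\[
  f=(\hat\Phi,h):T_m\to Y\times C,\qquad M=T_m[f]=T_m\cup K_1.
\]
Define $f':M\to Y\otimes_{\F_2}F$ by $f'(s)=0$ for $s\in T_m$ and
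$f'(i,(\eta,c),j)=\eta\otimes\chi(c)$. Finally, let
\[
  S(m,\Phi)=M[f']=T_m\cup K_1\cup K_2.
\]
This is a member of $\pv{CR(Ab)}$ which is computable from $m$
and~$\Phi$. Its \emph{layers} are, from top to bottom, $T_m$, $K_1$,
and~$K_2$. The value of a term lies in the lowest layer that contains
the value of one of its variables.

The terms of the coding involve the variables
$g,y_1,\dots,y_5,x_0,\dots,x_7,z,z'$. Put
\[
  d=g^0y_1^0\cdots y_5^0x_0^0\cdots x_7^0,\qquad
  e=(zdz)^0,\qquad e'=(z'ez')^0,
\]
and let $d_k$ be obtained from $d$ by deleting the factor~$x_k^0$. The
nine tests are
\begin{align*}
  v_k&=\bigl((ede)(ed_ke)^{-1}\bigr)^{2q/q_k}\qquad(0\le k\le7),\\
  v_8&=\bigl((ede)(egde)^{-1}(edge)^{-1}(egdge)\bigr)^{2q/q_8}.
\end{align*}
For an affine map~$\alpha$, let $o_0=g^0$, $o_k=y^{\alpha_k}$
($1\le k\le5$), and $o_6=g$, and put
\[
  u_\alpha=\prod_{k=0}^6 o_k\,x_7^0\,o_k^{-1}x_k^0,\qquad
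  v_\alpha=(eu_\alpha e)^q.
\]
For $I\subseteq\{0,\dots,8\}$, let $v_I=e\prod_{k\in I}v_k$. With the
factors taken in some fixed order, let
\begin{equation}
  \label{e:w}
  w_\alpha=\prod_{I\subseteq\{0,\dots,8\}}
  \bigl((e'v_Iv_\alpha e')(e'v_Ie')^{-1}\bigr)^{(-1)^{|I|}},
\end{equation}
where $|I|$ is the cardinality of~$I$. Under every evaluation, $v_k$,
$v_\alpha$, and $v_I$ lie in~$H_e$, and the factors in~\eqref{e:w} lie
in~$H_{e'}$. If $v_k=e$ and $k\notin I$, then the factors indexed by
$I$ and $I\cup\{k\}$ are mutually inverse. Thus, in every member of
$\pv{CR(Ab)}$,
\begin{equation}
  \label{e:cancel}
  v_k=e\text{ for some }k\quad\Longrightarrow\quad
  w_\alpha=e'\text{ for all }\alpha.
\end{equation}

Call an evaluation in $S(m,\Phi)$ \emph{proper} if the following
conditions hold:
\begin{itemize}
\item $e'\in K_2$, and $e=(i,a,j)\in K_1$ with
  $\cont(i)=\cont(j)=\emptyset$;
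\item $g,y_1,\dots,y_5$ are elements $s$ of~$T_m$ with
  $\cont(s)=\emptyset$, and $|g|$ is odd;
\item $x_k\in T_m$ and $\cont(x_k)=\{a_k\}$ for $0\le k\le7$.
\end{itemize}

\begin{Lemma}
  \label{l:improper}
  Under an evaluation which is not proper, $w_\alpha=e'$ for
  all~$\alpha$. Under a proper evaluation, $\log v_k=(0,c_k)$ with
  $c_k\in C\setminus\{0\}$ for $0\le k\le8$.
\end{Lemma}

\begin{proof}
  We first dispose of three cases in which the evaluation is not proper.

  Suppose that $e\in T_m$. Then $v_8\in T_m$ and $|v_8|=0$. So, $v_8=e$
  by Lemma~\ref{l:top}, and \eqref{e:cancel} applies.

  Suppose that $e$ and $e'$ both lie in $K_1$ or both lie in~$K_2$. By
  Lemma~\ref{l:rees}(ii), the difference $\log(e'se')-\log s$ is the
  same for all $s\in H_e$. Hence,
  $\log w_\alpha=\sum_I(-1)^{|I|}\log v_\alpha=0$.

  From now on, $e=(i,a,j)\in K_1$ and $e'\in K_2$. Suppose that
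  $d\in K_1$. By Lemma~\ref{l:rees}(ii), for $u\in\{e,eg\}$ and
  $v\in\{e,ge\}$, the element $\log(udv)$ is the sum of a function of
  $u$ and a function of~$v$. Hence $\log v_8=0$, and \eqref{e:cancel}
  applies again.

  It remains to consider the case where $d\in T_m$, so that $g$ and all
  $y_l$ and $x_k$ lie in~$T_m$. Multiplication by $2q/q_k$ is bijective
  on~$\Z_{q_k}$, and it annihilates $Y$ and the other factors of~$C$.
  By Lemma~\ref{l:rees}(i), for $k\le7$ we get $\log v_k=(0,c_k)$, where
  $c_k\ne0$ if and only if $h_k(jdi)\ne h_k(jd_ki)$. This means that
  $a_k$ occurs in~$x_k$ and in none of $i,j,g,y_1,\dots,y_5$, nor in
  any $x_l$ with $l\ne k$. Similarly, $\log v_8=(0,c_8)$, where
  $c_8\ne0$ if and only if
  \[
    h_8(jdi)-h_8(jgdi)-h_8(jdgi)+h_8(jgdgi)\ne0\quad\text{in }\Z_{q_8}.
  \]
  The left side is $0$ if $|g|$ is even and $\pm2$ if $|g|$ is odd.
  Hence, all $c_k$ are nonzero if and only if the evaluation is proper.
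  If some $c_k$ is zero, then \eqref{e:cancel} applies.
\end{proof}

\begin{Lemma}
  \label{l:proper}
  Consider a proper evaluation and let $t\in\Z^5$ be such that
  $|y_l|=t_l|g|$ for $1\le l\le5$. There is $\kappa\in F^\times$ such
  that $\log w_\alpha=\Phi(\alpha(t))\otimes\kappa$ for all~$\alpha$.
\end{Lemma}

\begin{proof}
  Let $e=(i,a,j)$. Represent $ju_\alpha i$ by a word, choosing words for
  $j$, $i$, and each of the factors $o_k$, $x_7^0$, $o_k^{-1}$,
  $x_k^0$. The first occurrence of $a_k$ ($k\le6$) lies in the
  factor~$x_k^0$. The last occurrence of $a_7$ before it lies in the
  factor $x_7^0$ between $o_k$ and~$o_k^{-1}$. Since
  $|o_lx_7^0o_l^{-1}x_l^0|=0$ for all~$l$, we obtain
  \[
    r_k(ju_\alpha i)=|j|+|o_k|+\ell(x_7^0).
  \]
  Now $|o_0|=0$, $|o_6|=|g|$, and $|o_k|=\alpha_k(t)|g|$ for
  $1\le k\le5$. Hence, $\hat\Phi(ju_\alpha i)=\Phi(\alpha(t))$, while
  $\hat\Phi(ji)=0$. Multiplication by $q$ fixes $Y$ and
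  annihilates~$C$, so that Lemma~\ref{l:rees}(i) yields
  $\log v_\alpha=(\Phi(\alpha(t)),0)$.

  Let $e'=(i',a',j')$, where $i',j'\in M$. By Lemma~\ref{l:rees}(ii),
  applied in~$M$, there is $(\eta,c)\in Y\times C$ such that $j'si'$ has
  middle coordinate $\log s+(\eta,c)$ for all $s\in H_e$. With $c_k$ as
  in Lemma~\ref{l:improper}, Lemma~\ref{l:rees}(i), applied in $M[f']$,
  gives
  \[
    \log\bigl((e'v_Iv_\alpha e')(e'v_Ie')^{-1}\bigr)
    =f'(j'v_Iv_\alpha i')-f'(j'v_Ii')
    =\Phi(\alpha(t))\otimes\Bigl(\chi(c)\prod_{k\in I}\chi(c_k)\Bigr).
  \]
  The alternating sum over $I$ is $\Phi(\alpha(t))\otimes\kappa$, where
  $\kappa=\chi(c)\prod_{k=0}^8(1-\chi(c_k))$. This element does not
  depend on~$\alpha$, and it is nonzero because $\chi$ is injective.
\end{proof}

\begin{Prop}
  \label{p:coding-ab}
  The terms~\eqref{e:w} and the semigroups $S(m,\varphi)$, with
  $Y=\F_2$, give a coding in $\pv{CR(Ab)}$.
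\end{Prop}

\begin{proof}
  The variables $y_l$ enter $w_\alpha$ only through the terms $y_l^0$
  and~$y^{\alpha_k}$. Replacing these by $g^0$ and by $g^{p_k}$,
  respectively, defines a term $w[p]$, for $p=(p_1,\dots,p_5)$, such
  that (C1) holds. Condition~(C2) follows from Lemmas~\ref{l:improper}
  and~\ref{l:proper}.

  For~(C3), evaluate $g$ as~$b$, each $y_l$ as $b^0=1$, each $x_k$
  as~$a_k$, $z$ as $(1,0,1)\in K_1$, and $z'$ as $(1,0,1)\in K_2$. This
  evaluation is proper. If $\alpha$ is the constant map with value~$p$,
  then $\log w[p]=\log w_\alpha=\varphi(p)\otimes\kappa\ne0$.

  For~(C4), take $S'=S(m',\varphi+\tau)$, which satisfies
  $w_\alpha=w_\alpha^0$ by~(C2). Let $Y=\F_2^2$ and
  $\Phi=(\varphi,\varphi+\tau)$. Every nonzero linear map
  $\theta:Y\to\F_2$ induces an onto homomorphism
  $S(m',\Phi)\to S(m',\theta\circ\Phi)$: use the identity on $T_{m'}$
  and $\theta\times\mathrm{id}_C$ for the first extension, and
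  $\theta\otimes\mathrm{id}_F$ for the second. The two coordinate
  projections of $Y$ together embed $S(m',\Phi)$ in
  $S(m',\varphi)\times S'$. The sum of the coordinates maps
  $S(m',\Phi)$ onto $S(m',\tau)$. Finally, since $\tau$ has period~$m$,
  the natural homomorphism $T_{m'}\to T_m$ is compatible with
  $\hat\tau$ and~$h$. It therefore induces a homomorphism of
  $S(m',\tau)$ onto $S(m,\tau)$.
\end{proof}

We can now prove Theorem~\ref{t:main-ab}, in a more precise form.

\begin{Thm}
  \label{t:ab}
  There are finitely based $\pv U,\pv V\subseteq\pv{CR(Ab)}$, both
  containing all orthogroups and all completely simple semigroups of\/
  $\pv{CR(Ab)}$, such that $\pv U\vee\pv V$ is undecidable.
\end{Thm}

\begin{proof}
  Apply Proposition~\ref{p:criterion} to the above coding, recalling
  that $\pv{CR(Ab)}$ is finitely based. In view of~\eqref{e:cancel}, it
  remains to check that $v_8=e$ in the semigroups mentioned. In an
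  orthogroup, the $\Cl J$-class of $e$ is a rectangular group, so that
  $(es)(s'e)=(es)e(s'e)$ for $s,s'\ge_{\Cl J}e$. As $H_e$ is abelian,
  this gives $v_8=e$. In a Rees matrix semigroup over an abelian group,
  for fixed~$d$, the group coordinate of $udv$ is the sum of a function
  of $u$ and a function of~$v$, which gives the same conclusion.
\end{proof}

\section{Solvable groups}
\label{s:groups}

In a group, there is no sandwich matrix in which to store an arbitrary
function. We store it instead in the commutator map of a $2$-group of
class two.

We write $s^u=u^{-1}su$ and $[s,u]=s^{-1}s^u$. Let $\delta_d$ be the
usual derived word: $\delta_0$ is a variable and $\delta_{d+1}$ is the
commutator of two copies of $\delta_d$ on disjoint sets of variables.
For each $d\ge1$, fix a finite $3$-group $D_d$ of derived length
exactly~$d$, and let $n_d$ be its order. Let $E_d=\F_2^{D_d}$ be its
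regular permutation module, and let $P_d=E_d\rtimes D_d$.

\begin{Lemma}
  \label{l:P}
  All values of $\delta_d$ in $P_d$ lie in~$E_d$, and some value is
  nonzero.
\end{Lemma}

\begin{proof}
  The first assertion is clear. Let $N$ be the last nontrivial term
  $D_d^{(d-1)}$ of the derived series of~$D_d$, and let $E=[E_d,N]$.
  Then $E\ne0$ since the action is faithful, and $[E,N]=E$ since $N$ has
  odd order. By induction on~$i$, we have $E\subseteq P_d^{(i)}$ for
  $i\le d$. It remains to recall that $P_d^{(d)}$ is generated by the
  values of~$\delta_d$.
\end{proof}

In the next lemma, it is essential that $\sigma$ need not be a
homomorphism.

\begin{Lemma}
  \label{l:extension}
  Let $\Gamma$ be a finite group of derived length at most~$d$, let $L$
  be a normal elementary abelian $2$-subgroup, and let $Y$ be a finite
  $\F_2\Gamma$-module on which $L$ acts trivially. Let $\sigma:L\to Y$
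  be a mapping such that $\sigma(1)=0$ and
  $\sigma(u^\gamma)=\sigma(u)^\gamma$ for $u\in L$, $\gamma\in\Gamma$.
  Then one can compute a finite group $\Gamma^*$ of derived length at
  most $d+2$ and an onto homomorphism $\Gamma^*\to\Gamma\times P_d$,
  $s\mapsto(\bar s,\pi(s))$, with the following properties.
  \begin{enumerate}[(i)]
  \item The kernel contains a copy of $Y\otimes E_d$ which is normal
    in~$\Gamma^*$, and on which $\Gamma^*$ acts through the natural
    action of its quotient $\Gamma\times D_d$.
  \item If $z$ is a value of $\delta_d$ in $\Gamma^*$ and $u\in\Gamma^*$
    satisfies $\bar u\in L$, then
    \[
      \bigl[z,z^{u^{n_d}}\bigr]=\sigma(\bar u)\otimes\pi(z).
    \]
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Let $V$ be the $\F_2$-space with basis $(e_h)_{h\in\Gamma}$, on which
  $\Gamma$ acts by $e_h^\gamma=e_{h\gamma}$, and let
  $\epsilon:V\to\F_2$ be the sum of the coordinates. Define a bilinear
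  map $B:V\times V\to Y$ by $B(e_h,e_k)=\sigma(h^{-1}k)$ if
  $h^{-1}k\in L$, and $B(e_h,e_k)=0$ otherwise. It is
  $\Gamma$-equivariant and $B(e_h,e_h)=0$. It is symmetric because each
  element of $L$ is its own inverse. For $u\in L$, as $u^2=1$ and $u$
  acts trivially on~$Y$, we have
  $B(e_k,e_{hu})=B(e_{ku},e_h)=B(e_h,e_{ku})$. Thus, for
  $\xi=\sum_h\xi_he_h$, the terms indexed by $(h,k)$ and $(k,h)$, with
  $h\ne k$, cancel in the expansion of $B(\xi,\xi^u)$. This leaves
  \begin{equation}
    \label{e:diagonal}
    B(\xi,\xi^u)=\sum_h\xi_h^2\,B(e_h,e_{hu})=\epsilon(\xi)\,\sigma(u).
  \end{equation}

  Let $K$ be the group generated by $Y$ and the symbols~$e_h$, subject
  to the relations of~$Y$, to $Y$ being central, and to $e_h^2=1$ and
  $[e_h,e_k]=B(e_h,e_k)$. Its order is at most $|V|\,|Y|$. To see that
  equality holds, order $\Gamma$ linearly and let $B'$ be the bilinear
  map with $B'(e_h,e_k)=B(e_h,e_k)$ for $h>k$ and $B'(e_h,e_k)=0$
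  otherwise. The relations then hold in the group $V\times Y$ with
  product
  $(\xi,\eta)(\xi',\eta')=(\xi+\xi',\eta+\eta'+B'(\xi,\xi'))$. Hence,
  $K$ is a central extension of $V$ with kernel~$Y$ and commutator
  map~$B$. The actions of $\Gamma$ on $Y$ and on the symbols $e_h$
  preserve the presentation. So, they define an action on~$K$, under
  which the homomorphism $K\to\F_2$ induced by $\epsilon$ is invariant.

  Put $D=D_d$ and $\Gamma^*=K^D\rtimes(\Gamma\times D)$, where $\Gamma$
  acts on every coordinate of the direct power $K^D$ and $D$ permutes
  the coordinates regularly. Its derived length is at most $d+2$. Let
  $s\mapsto\bar s$ be the projection onto~$\Gamma$. Let $\pi$ apply
  $\epsilon$ to each coordinate, map $\Gamma$ to the identity, and
  fix~$D$. These homomorphisms are jointly onto, and
  $Y^D=Y\otimes E_d$ satisfies~(i).

  In~(ii), we have $z\in K^D$, because $\Gamma\times D$ has derived
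  length~$d$. Let $(\xi_i)_{i\in D}$ be its image in~$V^D$, so that
  $\pi(z)=(\epsilon(\xi_i))_{i\in D}$. As $n_d$ is odd, the image of
  $u^{n_d}$ in $\Gamma\times D$ is $(\bar u,1)$. Hence, the image of
  $z^{u^{n_d}}$ in $V^D$ is $(\xi_i^{\bar u})_{i\in D}$. It now suffices
  to apply~\eqref{e:diagonal} in each coordinate.
\end{proof}

We apply the lemma twice, starting from a metabelian group. For a
modulus~$m$, let
\[
  R_m=\F_2[X]/(X^m-1)=\F_2[X]/\bigl((X+1)^m\bigr),\qquad
  \Gamma_m=R_m\rtimes\Z_m.
\]
Here, $|s|$ denotes the image in $\Z_m$ of $s\in\Gamma_m$, and
$r^s=rX^{|s|}$ for $r\in R_m$. For $r\ne0$, let $\val r$ be the largest
$k$ such that $r\in(X+1)^kR_m$, and let $\val0=\infty$. If
$j\not\equiv0\pmod m$, then $\val(X^j+1)$ is the largest power of $2$
dividing~$j$, which is at most~$m/2$.

We say that a subset of $R_m$ \emph{represents} the point
$p=(p_1,\dots,p_5)\in\Z_m^5$ if it has the form $\{s_1,\dots,s_7\}$,
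where
\[
  s_k=r\,(X^\gamma+1)^{k-1}X^{\gamma p_k},\qquad
  \val r=1,\quad \gamma\in\Z_m\text{ odd},\quad p_6=p_7=0.
\]

\begin{Lemma}
  \label{l:represent}
  A subset of $R_m$ represents at most one point. If it represents~$p$,
  then so do all its conjugates in~$\Gamma_m$.
\end{Lemma}

\begin{proof}
  Since $\val s_k=k$, the set determines each~$s_k$. As $6+m/2<m$, the
  elements $s_6X^j$ ($j\in\Z_m$) are distinct. Hence, the equality
  $s_6X^\gamma=s_6+s_7$ determines~$\gamma$, and then
  $s_6X^{\gamma p_k}=s_k(X^\gamma+1)^{6-k}$ determines $p_k$ for
  $k\le5$. Conjugation only multiplies $r$ by a power of~$X$.
\end{proof}

Let $Y_m$ be the $\F_2$-space of all subsets of $R_m\setminus\{0\}$
under symmetric difference, with $\Gamma_m$ acting by conjugation. Apply
Lemma~\ref{l:extension} to $\Gamma_m$, with $d=2$, $L=R_m$, $Y=Y_m$, and
$\sigma(r)=\{r\}\setminus\{0\}$. We obtain a group $\Delta_m$ of derived
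length at most~$4$, with a normal elementary abelian subgroup
$L_m=Y_m\otimes E_2$.

Let $\varphi:\Z^5\to\F_2$ have period~$m$. Define
$\sigma_\varphi:L_m\to\F_2$ by $\sigma_\varphi(Z\otimes\xi)=\varphi(p)$
if $Z$ represents $p$ and $\xi\ne0$, and let $\sigma_\varphi$ vanish on
all other elements. Over~$\F_2$, a nonzero tensor $Z\otimes\xi$
determines both $Z$ and~$\xi$. So, by Lemmas~\ref{l:represent}
and~\ref{l:extension}(i), $\sigma_\varphi$ is well defined and invariant
under conjugation in~$\Delta_m$. Apply Lemma~\ref{l:extension} to
$\Delta_m$, with $d=4$, $L=L_m$, the trivial module $Y=\F_2$, and the
mapping~$\sigma_\varphi$. Denote the resulting group by $G(m,\varphi)$.
It has derived length at most~$6$ and comes with a homomorphism onto
\[
  Q_m=\Gamma_m\times P_2\times P_4.
\]
The kernel contains a normal copy of~$E_4$, on which $G(m,\varphi)$ acts
through the quotient $D_4$ of~$Q_m$.

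To define the terms, take a new variable $x$ and put $c_1=[x,g]$ and
$c_{k+1}=[c_k,g]$. For an affine map~$\alpha$, let $u_{\alpha,k}$ be the
conjugate of $c_k$ by $y^{\alpha_k}$ if $1\le k\le5$, and let
$u_{\alpha,k}=c_k$ if $k=6,7$. Write $\delta_2$ and $\delta_4$ on two
fixed disjoint sets of further variables, and put
\begin{equation}
  \label{e:w-groups}
  v_\alpha=\prod_{k=1}^7\bigl[\delta_2,\delta_2^{\,u_{\alpha,k}^{n_2}}\bigr],
  \qquad
  w_\alpha=\bigl[\delta_4,\delta_4^{\,v_\alpha^{n_4}}\bigr].
\end{equation}
An evaluation in $G(m,\varphi)$ induces evaluations in $\Delta_m$,
$\Gamma_m$, $P_2$, and~$P_4$. Let $\xi_2\in E_2$ and $\xi_4\in E_4$ be
the values of $\delta_2$ in $P_2$ and of $\delta_4$ in~$P_4$. In this
section, we call the evaluation \emph{proper} if $\xi_2\ne0$ and,
in~$\Gamma_m$, $|g|$ is odd and $\val c_1=1$.

\begin{Lemma}
  \label{l:values}
  Under an evaluation which is not proper, $w_\alpha=1$ for
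  all~$\alpha$. Under a proper evaluation,
  $w_\alpha=\varphi(\alpha(t))\,\xi_4\in E_4$ for all~$\alpha$, where
  $t\in\Z^5$ is such that $|y_l|=t_l|g|$ for $1\le l\le5$.
\end{Lemma}

\begin{proof}
  In $\Gamma_m$, we have $c_1\in(X+1)R_m$, since the quotient by this
  subgroup is abelian, and $c_k=c_1(X^{|g|}+1)^{k-1}$. In particular,
  all $u_{\alpha,k}$ lie in~$R_m$. Let $Z_\alpha\in Y_m$ be the sum of
  the seven sets $\{u_{\alpha,k}\}\setminus\{0\}$. By
  Lemma~\ref{l:extension}(ii), the value of $v_\alpha$ in $\Delta_m$ is
  $Z_\alpha\otimes\xi_2$. A second application gives
  $w_\alpha=\sigma_\varphi(Z_\alpha\otimes\xi_2)\,\xi_4$.

  If the evaluation is proper, then $|y^{\alpha_k}|=\alpha_k(t)|g|$.
  So, $Z_\alpha$ represents $\alpha(t)$ modulo~$m$, with $r=c_1$ and
  $\gamma=|g|$, and the formula follows. If $\val c_1>1$, then
  $Z_\alpha$ has no element of valuation~$1$. If $\val c_1=1$ and $|g|$
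  is even, then $\val c_k\ge3$ for $k\ge2$, so that $Z_\alpha$ has no
  element of valuation~$2$. In these two cases, $Z_\alpha$ represents no
  point. Then, as well as when $\xi_2=0$, we have
  $\sigma_\varphi(Z_\alpha\otimes\xi_2)=0$.
\end{proof}

\begin{Prop}
  \label{p:coding-groups}
  The terms $w_\alpha$ in~\eqref{e:w-groups} and the groups
  $G(m,\varphi)$ give a coding in the pseudovariety of finite solvable
  groups of derived length at most~$6$.
\end{Prop}

\begin{proof}
  Let $w[p]$ be obtained from $w_\alpha$ by replacing each
  $y^{\alpha_k}$ by~$g^{p_k}$. Then (C1) is clear, and (C2) follows
  from Lemma~\ref{l:values}.

  For~(C3), choose $g$ with $|g|=1$, let $x$ be mapped to the unit
  element of the ring~$R_m$, and let all $y_l$ be trivial. Then
  $c_1=X+1$ in~$\Gamma_m$. By Lemma~\ref{l:P}, the remaining variables
  may be evaluated so that $\xi_2\ne0$ and $\xi_4\ne0$. For the constant
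  map $\alpha$ with value~$p$, we obtain $w[p]=w_\alpha=\xi_4$, which
  is not the identity element.

  To prove~(C4), put $G'=G(m',\varphi)$ and $G=G(m,\tau)$. The natural
  homomorphism $\Gamma_{m'}\to\Gamma_m$ is onto, so that both $G'$ and
  $G$ map onto~$Q_m$. Let $H$ be the subgroup of $G'\times G$ formed by
  the pairs whose components have the same image in~$Q_m$. It maps onto
  $G$ and contains $E_4\times E_4$. Each element of $H$ acts on the two
  copies of $E_4$ through the same element of~$D_4$. Hence, the diagonal
  $N$ of $E_4\times E_4$ is normal in~$H$. Put $S'=H/N$. As $N$ meets
  the kernel of the projection $H\to G'$ trivially, $H$ embeds in
  $G'\times S'$. Thus, $G$ divides $G'\times S'$.

  It remains to show that every value of $w_\alpha$ in $H$ lies in~$N$.
  An evaluation in $H$ is a pair of evaluations in $G'$ and in~$G$ that
  agree in~$Q_m$. The parity of $|g|$ and the condition $\val c_1=1$ can
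  be read in~$\Gamma_m$, so that both evaluations are proper or neither
  is. If neither is, then $w_\alpha=1$. If both are, then they have the
  same~$\xi_4$, and a vector $t$ that serves for the first also serves
  for the second. By Lemma~\ref{l:values},
  $w_\alpha=\bigl(\varphi(\alpha(t))\,\xi_4,\tau(\alpha(t))\,\xi_4\bigr)$,
  which belongs to $N$ since $\varphi\circ\alpha=\tau\circ\alpha$.
\end{proof}

The pseudovariety in Proposition~\ref{p:coding-groups} is finitely
based. Hence, Proposition~\ref{p:criterion} yields
Theorem~\ref{t:main-groups}, which we restate in the language of groups.

\begin{Thm}
  \label{t:groups}
  There are two finite sets of group laws, both containing the law
  $\delta_6=1$, for which no algorithm decides whether a given finite
  group divides a product $G_1\times G_2$ of finite groups with $G_1$
  satisfying the first set and $G_2$ the second.\qed
\end{Thm}

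\section{Applications}
\label{s:applications}

We proceed to locate the boundary of undecidability. Let $\pv{CR}_n$
be the pseudovariety defined by $x^{n+1}=x$. Vaughan-Lee and
Zelmanov~\cite{VZ} gave an explicit, hence computable, upper bound
$B(k,n)$ for the order of a finite $k$-generated group of exponent
dividing~$n$. The argument of Green and Rees~\cite{GR} extends it
to~$\pv{CR}_n$. We recall that argument because we need it to be
effective.

\begin{Lemma}
  \label{l:bound}
  There is a computable function $b$ such that every $k$-generated
  member of\/ $\pv{CR}_n$ has at most $b(k,n)$ elements.
\end{Lemma}

\begin{proof}
  Put $b(0,n)=0$. Let $T\in\pv{CR}_n$ have $k\ge1$ generators and put
  $b=b(k-1,n)$. At most $kb$ elements are products omitting some
  generator. The products involving all generators form the minimum
  ideal. Each of them is $\Cl L$-equivalent to its shortest suffix
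  involving all generators, which is a generator followed by a possibly
  empty product of the others. So, the minimum ideal has at most
  $l=k(b+1)$ $\Cl L$-classes and, dually, at most $l$ $\Cl R$-classes.
  Schreier's argument, applied to the action of the generators on the
  $\Cl L$-classes, shows that its maximal subgroups are generated by at
  most $kl$ elements. We may take $b(k,n)=kb+l^2B(kl,n)$.
\end{proof}

\begin{Lemma}
  \label{l:search}
  Let $\pv U,\pv V\in\Cl L_o(\pv{CR})$ be decidable. There is an
  algorithm that, given $n\ge1$ and a finite ordered semigroup~$S$,
  decides whether $S\in(\pv U\cap\pv{CR}_n)\vee(\pv V\cap\pv{CR}_n)$.
\end{Lemma}

\begin{proof}
  Let $S$ have $k$ elements. If $S$ divides $T_1\times T_2$, then it is
  an image of a $k$-generated subsemigroup, and we may replace $T_1$
  and $T_2$ by the projections of that subsemigroup. Hence, it suffices
  to inspect the finitely many pairs $T_1\in\pv U\cap\pv{CR}_n$,
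  $T_2\in\pv V\cap\pv{CR}_n$ with at most $b(k,n)$ elements each.
\end{proof}

The following is Theorem~\ref{t:main-positive}.

\begin{Thm}
  \label{t:positive}
  If\/ $\pv U,\pv V\in\Cl L_o(\pv{CR})$ are decidable and
  $\pv V\subseteq\pv{CR}_r$ for some $r\ge1$, then $\pv U\vee\pv V$ is
  decidable.
\end{Thm}

\begin{proof}
  Let $S$ be given. If it is not completely regular, then it is not in
  the join. Otherwise, compute a multiple $n$ of $r$ such that
  $S\in\pv{CR}_n$. The lattice $\Cl L_o(\pv{CR})$ is
  modular~\cite[Theorem~3]{AK} and $\pv V\subseteq\pv{CR}_n$, whence
  \[
    (\pv U\vee\pv V)\cap\pv{CR}_n=(\pv U\cap\pv{CR}_n)\vee\pv V.
  \]
  Now apply Lemma~\ref{l:search}.
\end{proof}

Theorem~\ref{t:main-dichotomy} is part of the next statement.

\begin{Thm}
  \label{t:dichotomy}
  For a finitely based pseudovariety of groups~\pv H, the following
  conditions are equivalent:
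  \begin{enumerate}[(i)]
  \item \pv H has finite exponent;
  \item the join of any two decidable members of
    $\Cl L_o(\pv{CR(H)})$ is decidable;
  \item the join of any two finitely based members of
    $\Cl L(\pv{CR(H)})$ is decidable;
  \item there is an algorithm that decides inclusion between
    subpseudovarieties of\/ $\pv{CR(H)}$ given by finite sets of
    identities.
  \end{enumerate}
\end{Thm}

\begin{proof}
  If (i) holds, then $\pv{CR(H)}\subseteq\pv{CR}_n$ for some~$n$, and
  (ii) follows from Theorem~\ref{t:positive}. Condition~(iv) follows as
  well, since an identity in $k$ variables only needs to be tested in
  semigroups with at most $b(k,n)$ elements. Clearly, (ii)
  implies~(iii).

  Suppose that (i) fails. Then, in each law $w=1$ of~\pv H, every
  variable has exponent sum zero. As \pv H is defined by laws, it
  contains~\pv{Ab}. So, (iii) fails by Theorem~\ref{t:ab}. For the
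  pseudovariety \pv U of that theorem, the identities $\varepsilon_n$
  are computable from~$n$. By Proposition~\ref{p:criterion}, \pv U
  satisfies $\varepsilon_n$ for $n\in N_2$ but not for $n\in N_1$.
  Hence, (iv) fails too.
\end{proof}

Lemma~\ref{l:search} also explains why the classical descriptions do not
extend to $\pv{CR(Ab)}$.

\begin{Cor}
  \label{c:distributive}
  If\/ $\pv W\subseteq\pv{CR}$ and $\Cl L(\pv W)$ is distributive, then
  the join of any two decidable subpseudovarieties of\/ \pv W is
  decidable. In particular, $\Cl L(\pv{CR(Ab)})$ is not distributive.
\end{Cor}

\begin{proof}
  For $\pv U,\pv V\subseteq\pv W$, intersecting with
  $\pv W\cap\pv{CR}_n$ gives
  $(\pv U\vee\pv V)\cap\pv{CR}_n
  =(\pv U\cap\pv{CR}_n)\vee(\pv V\cap\pv{CR}_n)$. Apply
  Lemma~\ref{l:search} and Theorem~\ref{t:ab}.
\end{proof}

Since Proposition~\ref{p:criterion}(ii) is not restricted to finite
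semigroups, our results also hold for varieties.

\begin{Cor}
  \label{c:varieties}
  There are two finitely based varieties of completely regular
  semigroups with abelian subgroups such that membership of finite
  semigroups in their join is undecidable, and one of them has
  undecidable equational theory. There are also two finitely based
  varieties of solvable groups such that membership of finite groups in
  their join is undecidable.
\end{Cor}

\begin{proof}
  In either case, consider the varieties defined by the identities that
  define \pv U and~\pv V. By Proposition~\ref{p:criterion}, their join
  contains $S_n$ for $n\in N_1$ but not for $n\in N_2$, and the first of
  them satisfies $\varepsilon_n$ for $n\in N_2$ but not for $n\in N_1$.
\end{proof}

\section{Final remarks}
\label{s:final}

We have made no attempt to minimize the derived length in
Theorem~\ref{t:main-groups}, and we do not know its least possible
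value. Nor do we know whether Theorem~\ref{t:main-ab} holds for bands of
abelian groups. The construction in Section~\ref{s:abelian} does not
apply to them, as it needs the group of units to permute the
$\Cl L$-classes of the lower layers.

Both codings use elements of odd order, in addition to cyclic $2$-groups
of unbounded order. It would be interesting to know whether the
equivalence of (i) and~(ii) in Theorem~\ref{t:dichotomy} holds for every
decidable pseudovariety of groups. Two natural test cases are the
abelian $p$-groups, for a fixed prime~$p$, and the abelian groups of
squarefree exponent.

\end{document}
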